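\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\OO}[1]{O\left(#1\right)}
\newcommand{\Om}[1]{\Omega\left(#1\right)}
\newcommand{\low}{\operatorname{low}}
\newcommand{\ins}{\textsc{Insert}}
\newcommand{\deckey}{\textsc{DecreaseKey}}
\newcommand{\update}{\textsc{Update}}
\newcommand{\delete}{\textsc{Delete}}
\newcommand{\extmin}{\textsc{ExtractMin}}
\newcommand{\serve}{\textsc{Serve}}
\newcommand{\replay}{\textsc{Replay}}
\newcommand{\mrg}{\textsc{Merge}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Cache-Oblivious Priority Queues with Decrease-Key\\ from Multiway Mergesort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the main theorem of Iacono, Jacob and Tsakalidis [arXiv 2019] on cache-oblivious priority queues with \deckey. For $N$ elements, block size $B$, memory size $M$, a parameter $\lambda\in[2,N]$ and any fixed $\varepsilon\in(0,1)$, our queue performs \update\ in $\OO{\frac1B\log_{\min\{\lambda,M\}}N}$ amortized I/Os and \extmin\ and \delete\ in $\OO{\frac{\lambda^\varepsilon}{B}\log_\lambda N}$ amortized I/Os, in $\OO{N/B}$ blocks. The last two bounds improve on the original ones by a logarithmic factor. The queue is a multiway mergesort of the operation sequence, in which each recursive call keeps a copy of a few smallest elements. Its analysis is the mergesort recurrence.

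The \update\ bound gives the original one for all $\lambda\le M^{O(1)}$. We show separately that the original bound cannot hold for unrestricted $\lambda$ when priorities are only copied and compared.
\end{abstract}

\section{Introduction}

A priority queue maintains a set of \emph{elements} $(k,p)$, at most one for each \emph{key} $k$. Keys and \emph{priorities} $p$ come from totally ordered sets. We order elements by priority and break ties by key. The operations are:
\begin{itemize}
\item \update$(k,p)$: If key $k$ is absent, add $(k,p)$. If it is present with priority $p'$, change its priority to $\min\{p,p'\}$. This covers both \ins\ and \deckey.
\item \delete$(k)$: Discard the element with key $k$, if there is one.
\item \extmin$()$: Report and discard the smallest element, or report that the queue is empty.
\end{itemize}
We call \delete\ and \extmin\ \emph{removals}. The queue starts empty and never holds more than $N$ elements.

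Cost is the number of \emph{I/Os}, that is, transfers of a block of $B$ words to or from a main memory of $M$ words \cite{AV88}. An element takes $\OO{1}$ words. A \emph{cache-oblivious} algorithm \cite{FLPR99} knows neither $M$ nor $B$. Blocks are evicted optimally, so the analysis may choose which ones stay in memory. We make the customary assumptions that $N\ge M\ge B^2$ (large input, tall cache) and that $M/B$ exceeds a suitable constant. We use two classical cache-oblivious algorithms on $n$ items, both in $\OO{n}$ space:
\begin{itemize}
\item \emph{selection} of the item of a given rank in $\OO{1+n/B}$ I/Os \cite{BFPRT73,D02};
\item \emph{sorting} in $\OO{1+\frac nB(1+\log_M n)}$ I/Os \cite{FLPR99}.
\end{itemize}

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l l l l}
 & \update & \extmin, \delete & Blocks\\ \hline
\cite{BFMZ04,CR18} & $\frac1B\log_2\frac NB$ & $\frac1B\log_2\frac NB$ & $\frac NB$\\
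\cite{IJT19}, as stated & $\frac1B L$ & $\lceil\frac{\lambda^\varepsilon}{B}L\rceil L$ & $\frac NB L$\\
New, $\lambda\le M^{O(1)}$ & $\frac1B L$ & $\frac{\lambda^\varepsilon}{B}L$ & $\frac NB$\\
New, larger $\lambda$ & $\frac1B\log_M N$ & $\frac{\lambda^\varepsilon}{B}L$ & $\frac NB$
\end{tabular}
\end{center}
\caption{Amortized I/Os and space of cache-oblivious queues with \deckey, up to constant factors, where $L=\log_{\lambda/B}\frac NB$.}\label{tab:pq}
\end{table}

\subsection{Previous work}

Without \deckey, the sorting bound of $\OO{\frac1B\log_{M/B}\frac NB}$ I/Os per operation is attainable cache-obliviously \cite{ABDHM07}. With \deckey, the cache-aware tournament tree \cite{KS96} and the cache-oblivious bucket heap \cite{BFMZ04} and buffer heap \cite{CR18} take $\OO{\frac1B\log_2\frac NB}$ I/Os. Jiang and Larsen \cite{JL19} save a factor $\log\log N$ with a randomized cache-aware structure. Eenberg, Larsen and Yu \cite{ELY17} show that the sorting bound cannot be reached for all operations at once.

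Iacono, Jacob and Tsakalidis \cite[Theorem 2]{IJT19} make \update\ cheaper by making removals dearer (Table~\ref{tab:pq}); the cache-aware case appears in \cite{IJT19esa}. Their $x$-treap extends the $x$-box \cite{BDFILM10} with front and rear buffers, which are resolved, split and flushed in both directions. A hash table filters out obsolete elements, and several potential functions account for the cost. We know of no other proof of this trade-off.

\subsection{Our contributions}

Theorem~\ref{thm:pq} obtains the trade-off from a single four-step recursive procedure. The queue is deterministic and comparison-based, and it does not need to know $N$. Unlike the queue of \cite{IJT19}, it allows a removed key to be inserted again.

Our removal and space bounds imply those of \cite{IJT19} for every $\lambda$. Our \update\ bound implies theirs for $\lambda\le M^{O(1)}$, which includes the cache-aware setting. This condition is absent from their statement, although their base case uses an array of size $\OO{M}$ \cite[Lemma 1]{IJT19}. Section~\ref{sec:lb}, which the construction does not use, shows that the statement is false without such a condition. We do not treat the separate results of \cite{IJT19} on buffered repository trees.

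\subsection{Our approach}

If at most $d$ of the coming operations are removals, then the $d$ smallest elements suffice to answer all of them. We therefore run these operations on a \emph{copy} of the $d$ smallest elements and record them in a log. Afterwards we throw the copy away and replay the log, sorted by key, on the original set. Applying this idea recursively to $\Delta$ consecutive time intervals sorts the log by $\Delta$-way mergesort. We pad the sequence so that only one step in $\Delta$ is a removal. The copy held by a call is then short enough to be rescanned after each of its $\Delta$ recursive calls. Surplus elements of a copy are simply dropped, and a copy never runs out, so there are no overflows or underflows to repair.

The ingredients have precedents. Applying key-sorted, time-stamped operations by a scan, and finding small elements by selection, come from the bucket and buffer heaps \cite{BFMZ04,CR18}, the closest relatives of our queue. The merging schedule is the logarithmic method \cite{BS80} in base $\Delta$. Recursion over time on a shrinking instance is used by Eppstein \cite{E94} for offline minimum spanning trees. Queues that hide their access pattern \cite{T11,JLS21,GHL26} also set aside, on a fixed schedule, enough small elements for the next period, and \cite{GHL26} combines this with multiway merging for \ins\ and \extmin. What we add is the combination of disposable copies with padding.

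\section{Cache-oblivious recursion over time}

Fix a power of two $\Delta\ge2$. We process a sequence of \emph{steps}, each of which is an \update, a removal or \emph{idle}. Every removal is followed by $\Delta-1$ idle steps. Thus any $m$ consecutive steps contain at most
\[
m' := \lceil m/\Delta\rceil
\]
removals. Throughout, $m$ is a power of two. If $m>1$, then $m'$ divides $m$ and $2\le m/m'\le\Delta$.

Let $Q$ denote the true current content of the queue. Let $\low_s(A)$ be the set of the $s$ smallest elements of $A$, or all of $A$ if $|A|<s$. Sets are stored as arrays sorted by key.

The \emph{log} of an interval of steps is the array of its operations, time-stamped and sorted by (key, time). An \extmin\ is logged as a \delete\ of the key that it removes from $Q$. Idle steps and extractions from an empty queue leave no record. The whole construction consists of one \emph{interface operation}:
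\begin{itemize}
\item \serve$(A,m)$: Given a set $A$ with $|A|\le m$, answer the next $m$ steps online and return their log. The set $A$ is left unchanged.
\end{itemize}

\begin{theorem}\label{thm:serve}
If $|Q|\le m$, then \serve$(Q,m)$ answers the next $m$ steps correctly and returns their log. It uses $\OO{m}$ consecutive words and, for $m>B$, takes $\OO{\frac mB(1+\log_M\Delta)\lceil\log_\Delta m\rceil}$ I/Os.
\end{theorem}

This is the combination of Lemmata~\ref{lem:correct} and~\ref{lem:cost} below.

\subsection{Invariant}

Write $A\equiv_s Q$ if $\low_s(A)=\low_s(Q)$. This implies $A\equiv_r Q$ for $r\le s$, and $\low_t(A)\equiv_s Q$ for $t\ge s$. Each call of \serve\ keeps a private set $F$ and maintains, between its recursive calls, that
\begin{equation}\label{inv}
F\equiv_r Q,\quad\text{where $r$ is the number of removals among the call's remaining steps.}
\end{equation}
The number $r$ appears only in the proof; the algorithm does not know it.

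\begin{lemma}\label{lem:agree}
Let $A\equiv_s Q$. Execute on both sets the same sequence of operations \update\ and \delete, of which $d\le s$ are \delete s. The resulting sets satisfy $A'\equiv_{s-d}Q'$.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial, and if $|Q|<s$ then $A=Q$. Otherwise fix the $s$-th smallest element $z$ of the initial set $Q$, and call an element \emph{small} if it is at most $z$. Initially both sets have the same $s$ small elements.

The effect of an operation on the small elements depends only on the small elements. Indeed, \delete$(k)$ discards the small element with key $k$, if any. If $(k,p)>z$, then \update$(k,p)$ does not affect the small elements. If $(k,p)\le z$, it leaves key $k$ with the lesser of $(k,p)$ and the previous small element with key $k$, if any. Hence the two sets always have the same small elements. Their number drops only at a \delete, and then by one, so at least $s-d$ remain.
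\end{proof}

\subsection{Auxiliary operations}

\begin{itemize}
\item Computing $\low_s(A)$ takes one selection and one scan, which preserves the key order. The cost is $\OO{1+|A|/B}$ I/Os.
\item \replay$(A,R)$ returns the result of executing the operations of a log $R$ on $A$ in time order. Logged operations on different keys commute, so one simultaneous scan of $A$ and $R$ suffices. The cost is $\OO{1+(|A|+|R|)/B}$ I/Os.
\item \mrg\ combines the logs of up to $\Delta$ consecutive intervals into one log.
\end{itemize}

When $\Delta$ blocks fit comfortably in memory, \mrg\ can be the textbook multiway merge. For general $\Delta$ we need the usual bound for funnel merging \cite{FLPR99}, which we derive from sorting for completeness.

\begin{lemma}\label{lem:merge}
At most $\min\{\Delta,m\}$ logs, stored consecutively and of total length at most $m$, can be merged in $\OO{1+\frac mB(1+\log_M\Delta)}$ I/Os and $\OO{m}$ space.
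\end{lemma}

\begin{proof}
Proceed in rounds. Look at the $\Delta^2$-th unread record of each log, taken to be $\infty$ if it does not exist, and let $x$ be the least of these. Move all unread records that are at most $x$ to a work area, sort them and append them to the output. Stop after the round with $x=\infty$.

A round moves $n\le\Delta^3$ records, so sorting them costs $\OO{\frac nB(1+\log_M\Delta)}$ I/Os. There is no additive term for $n\le B$, as we keep the first $\OO{1}$ blocks of the work area and the last block of the output in memory.

It remains to count accesses to the logs. The last round makes $\OO{1}$ passes over them, for $\OO{1+m/B}$ I/Os. The other rounds access each log at two positions that only move forward. Let $c>0$ be a small constant. If $\Delta\le cB$, we keep these positions and their blocks in memory, using $M\ge B^2$, and each block is loaded $\OO{1}$ times. If $\Delta>cB$, such a round costs $\OO{\Delta+n/B}=\OO{n/B}$ I/Os, because it moves $n\ge\Delta^2$ records.
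\end{proof}

\subsection{Interface operation}

\paragraph{Algorithm.} \serve$(A,m)$ does the following.
\begin{enumerate}
\item\label{s:copy} Set $F:=\low_{m'}(A)$.
\item\label{s:base} If $m=1$: Wait for the next step. If it is an \extmin, report the element of $F$, or ``empty'' if there is none. Return the log of this step.
\item\label{s:loop} For $j=1,\dots,m/m'$:
\[
R_j:=\serve(F,m'),\qquad F:=\low_{m'}\bigl(\replay(F,R_j)\bigr).
\]
\item\label{s:merge} Return \mrg$(R_1,\dots,R_{m/m'})$.
\end{enumerate}

\paragraph{Correctness.} We prove a statement that also covers the recursive calls.

\begin{lemma}\label{lem:correct}
Suppose that the next $m$ steps contain $d$ removals and that $A\equiv_d Q$. Then \serve$(A,m)$ answers these steps correctly and returns their log.
\end{lemma}

\begin{proof}
We use induction on $m$. Since $d\le m'$, Line~\ref{s:copy} establishes \eqref{inv}. If $m=1$ and the step is an \extmin, then $d=1$ and $F=\low_1(Q)$, so the answer and the log are correct. Any other single step needs no answer and determines its own log.

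Let $m>1$. Suppose that \eqref{inv} holds before iteration $j$, whose steps contain $d_j\le r$ removals. Then $F\equiv_{d_j}Q$, so by induction these steps are answered correctly and $R_j$ is their log. The true content is now $Q'=\replay(Q,R_j)$. Lemma~\ref{lem:agree} gives $\replay(F,R_j)\equiv_{r-d_j}Q'$. Taking $\low_{m'}$ preserves this relation, because $r-d_j\le m'$. So \eqref{inv} holds again. Hence all $R_j$ are correct, and so is their merge.
\end{proof}

\subsection{Analysis}

\begin{lemma}\label{lem:cost}
\serve$(A,m)$ uses $\OO{m}$ consecutive words. For $m>B$, it takes $\OO{\frac mB(1+\log_M\Delta)\lceil\log_\Delta m\rceil}$ I/Os.
\end{lemma}

\begin{proof}
Each call has a stack frame of $\OO{m}$ words. The frame holds $F$, work space, and two arrays to which the logs $R_j$ and their lengths are appended. Frame sizes decrease geometrically, which gives the space bound.

Let $m>B$. Line~\ref{s:copy} costs $\OO{m/B}$ I/Os, since $|A|\le m$. The recursive calls inherit this condition, as $|F|\le m'$. Line~\ref{s:merge} is covered by Lemma~\ref{lem:merge}. Apart from its recursive call, an iteration of Line~\ref{s:loop} scans and selects among $\OO{m'}$ words.

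If $m'\le B$, then all iterations, \emph{including} their recursive calls, work in the same $\OO{1}$ blocks, except for appending to the two arrays. Keeping these blocks in memory, the entire loop costs $\OO{m/B}$ I/Os. If $m'>B$, the loop costs $\frac{m}{m'}\cdot\OO{m'/B}=\OO{m/B}$ I/Os plus the recursive calls. The cost therefore satisfies
\[
T(m)\le \frac{m}{m'}\,T(m')+\OO{\frac mB(1+\log_M\Delta)},
\]
where the first term is absent if $m'\le B$. There are at most $\lceil\log_\Delta m\rceil$ levels, and on each level the lengths of the calls add up to $m$.
\end{proof}

\section{Cache-oblivious priority queues}

\subsection{Data structure}

Let $\Delta$ be the least power of two that is at least $\lambda^{\varepsilon/2}$. Then $2\le\Delta\le N$. We store one key-sorted array $A$, initially empty, followed in memory by the stack of \serve.

\subsection{Algorithms}

Each operation of the user is one step, and we add $\Delta-1$ idle steps after each removal. We repeat the following \emph{phase} forever:
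\begin{enumerate}
\item Let the \emph{length} $m$ of the phase be the least power of two with $m\ge\max\{1,|A|\}$, and restart the time stamps.
\item Set $A:=\replay\bigl(A,\serve(A,m)\bigr)$.
\end{enumerate}
Between operations of the user, the computation is suspended in Line~\ref{s:base} of \serve.

\begin{theorem}\label{thm:pq}
For every $\lambda\in[2,N]$ and every fixed $\varepsilon\in(0,1)$, there is a deterministic cache-oblivious priority queue that occupies $\OO{N/B}$ blocks and has amortized I/O cost
\[
\OO{\frac1B\log_{\min\{\lambda,M\}}N}\ \text{per \update,}\qquad
\OO{\frac{\lambda^\varepsilon}{B}\log_\lambda N}\ \text{per \extmin\ or \delete.}
\]
In particular, let $L=\log_{\lambda/B}\frac NB$, which is meaningful for $\lambda>B$. Then removals cost $\OO{\lambda^\varepsilon L/B}$ I/Os, and for $\lambda\le M^{O(1)}$ an \update\ costs $\OO{L/B}$ I/Os.
\end{theorem}

\begin{proof}
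By Theorem~\ref{thm:serve} and induction, $A=Q$ at the start of every phase and all answers are correct. A phase uses the first $\OO{m}$ words of memory and $m<2N$, which gives the space bound.

We keep the first $\OO{1}$ blocks in memory permanently, so phases with $m\le B$ are free. By Theorem~\ref{thm:serve}, any other phase costs $\OO{m\gamma}$ I/Os, including its final \replay, where
\[
\gamma=\frac1B(1+\log_M\Delta)\log_\Delta N=\frac1B\left(\log_\Delta N+\log_M N\right).
\]
The first phase has length $1$. A phase of length $m$ ends with at most $2m$ elements, so the next phase is at most twice as long. Hence the phases begun during the first $t$ steps, including an unfinished one, have total length $\OO{t}$ and cost $\OO{t\gamma}$ I/Os.

An \update\ is one step, and $\log_\Delta N\le\frac2\varepsilon\log_\lambda N$, so it costs $\OO{\frac1B(\log_\lambda N+\log_M N)}$. A removal is $\Delta$ steps, and $1+\log_M\Delta\le\Delta$, so it costs $\OO{\frac{\Delta^2}{B}\log_\Delta N}=\OO{\frac{\lambda^\varepsilon}{B}\log_\lambda N}$.

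For the last claim, $N\ge B^2$ gives $\log_\lambda N\le 2L$, and $\lambda\le M^{O(1)}$ gives $\log_M N=\OO{\log_\lambda N}$.
\end{proof}

The parameter $\alpha$ of \cite[Theorem 2]{IJT19} corresponds to $\varepsilon=\frac{\alpha}{1+\alpha}$. Taking $\lambda=M$ gives the cache-aware bounds of \cite{IJT19esa}.

\section{The range of the parameter $\lambda$}\label{sec:lb}

We finish by showing that the dependence on $M$ in Theorem~\ref{thm:pq} is necessary. As in \cite{IJT19}, priorities are values from an abstract total order: they can be copied, and compared while in main memory. The queue may be cache-aware and may compute freely with keys, for instance by hashing. The proof follows the counting method of Aggarwal and Vitter \cite{AV88}. Related bounds are known for duplicate removal \cite{AKL93} and proximate neighbors \cite{CGGTVV95}.

\begin{theorem}\label{thm:lb}
There is a constant $c$ such that, for $N\ge M^c$, every such queue takes $\Om{N^2\min\{1,\frac1B\log_M N\}}$ I/Os on some sequence of $N^2$ \update s and $N$ \extmin s over $N$ keys.
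\end{theorem}

\begin{proof}
Let $n=N^2$. Consider the $N^{n-N}$ maps $f:\{1,\dots,n\}\to\{1,\dots,N\}$ with $f(k)=k$ for $k\le N$. For each of them, take distinct priorities $p_t$ ordered like the pairs $(f(t),t)$ lexicographically. Execute \update$(f(t),p_t)$ for $t=1,\dots,n$, and then $N$ \extmin s. These must report the elements $(k,p_k)$ for $k\le N$.

Join $s$ and $t$ by an edge if $f(s)=f(t)$ and the queue compares $p_s$ with $p_t$. Every class $f^{-1}(k)$ is connected. Otherwise, take a component of it that avoids $k$ and move its priorities to just below $p_k$, keeping their relative order. This changes the correct output but the outcome of no comparison. So a spanning forest of the graph determines $f$.

Suppose that the execution takes at most $T\le n$ I/Os. View the main memory and each block as the set of indices $t$ whose priorities it holds. List the following events in order: the next priority arrives; a block is read or written; an index is included in the block being written; an index leaves main memory; an edge of the forest is compared for the first time. Name blocks by order of first use, with $\OO{\log N}$ bits. Name indices by their rank in main memory, with $\OO{\log M}$ bits. At most $BT$ indices are written. Indices enter main memory at most $n+BT$ times, and leave it no more often. The list thus has
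\[
\OO{n\log M+T(B\log M+\log N)}
\]
bits. It determines all these sets at all times, hence the forest, hence $f$.

If at least half of the maps take at most $T$ I/Os, this length must be $\Om{n\log N}$. For $c$ large enough the term $n\log M$ can be absorbed, and $T=\Om{n\log N/(B\log M+\log N)}$, as claimed. Since the bound holds for half of the maps under any fixed random bits, it also holds in expectation for randomized queues that never err.
\end{proof}

For example, let $\lambda=N$, $B=\lceil\log_2 N\rceil$ and $M=B^2$. The bounds stated in \cite{IJT19} would serve these sequences in $\OO{N^2/B}$ I/Os, whereas $\Om{\frac{N^2}{B}\cdot\frac{\log N}{\log\log N}}$ are needed.

More generally, for any $\lambda\ge2B$ those bounds charge only $o(N^2/B)$ I/Os to the $N$ extractions. They can therefore hold only if $L=\Om{\log_M N}$ or $L=\Om{B}$. In the first case Theorem~\ref{thm:pq} attains them. In the second case they allow $\Om{1}$ I/Os per \update\ and $\Om{\log N}$ per removal, so an ordinary Fibonacci heap \cite{FT87} with a hash table on the keys already attains them in expectation.

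\end{document}
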